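\documentclass[reqno]{amsart}
\usepackage{amssymb}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\def\Real{\mathbb{R}}
\def\Complex{\mathbb{C}}
\def\mcr{\mathcal{R}}
\def\mcn{\mathcal{N}}
\def\vol{\operatorname{vol}}
\def\dist{\operatorname{dist}}
\def\ran{\operatorname{ran}}
\def\ord{\operatorname{ord}}
\def\mult{\operatorname{mult}}

\title[Resonances for manifolds with cylindrical ends]
{Resonances for manifolds with cylindrical ends: a Weyl law and an inverse result}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the resonances of $\Delta+V$ on an $n$-dimensional manifold with
cylindrical ends. They lie on a Riemann surface with infinitely many sheets.
We prove that the mean number of resonances per sheet obeys the Weyl law of the
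compact part of the manifold. The only hypothesis is a sign condition at the
place where the ends are attached. Without that condition, the law holds for
almost every conformal perturbation of any given metric. We also give an
explicit class of manifolds, with unrestricted interior, in which the
resonances determine the metric and the potential up to isometry.
\end{abstract}
\maketitle

\section{Introduction}

Let $X_0$ be a smooth, compact, connected Riemannian manifold of dimension
$n\geq2$ with nonempty boundary $(Y,h)$. Form $(X,g)$ by attaching to it the ends
$[0,\infty)_x\times Y$, with the metric $dx^2+h$. Let $V\in L^\infty(X;\Real)$ be
steplike, meaning that on the ends it equals a function $V_Y\in C^\infty(Y)$.
We study the resonances of $P=\Delta_g+V$, where $\Delta_g\geq0$. The main example
is the Laplacian of a metric which is smooth across $Y$, but we do not require
this smoothness.

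Let $\mu_1<\mu_2<\cdots$ be the distinct eigenvalues of $P_Y=\Delta_h+V_Y$, called
the thresholds. The cut-off resolvent of $P$ continues meromorphically
\cite{guce,tapsit} to the Riemann surface
$$\hat Z=\{\zeta=(z,k_1,k_2,\dots):\ k_j^2=\mu_j-z,\ \Re k_j>0
\text{ for all but finitely many }j\}.$$
Its poles are the resonances. We write $\mcr$ for the set of them, repeated
according to multiplicity. Each finite set $E$ of positive integers labels a sheet
$Z_E\simeq\Complex\setminus[\mu_1,\infty)$, on which $\Re k_j<0$ for $j\in E$ and
$\Re k_j>0$ otherwise. The physical sheet is $Z_\emptyset$. The surface is
exhausted by the open sets
$$\hat Z_m=\{\zeta\in\hat Z:\ \Re k_j>0\text{ for all }j>m\}.$$
Each $\hat Z_m$ is a branched cover of $\Complex\setminus[\mu_{m+1},\infty)$ of
degree $2^m$, whose sheets are the $Z_E$ with $E\subset[m]=\{1,\dots,m\}$.

For a steplike potential on the line there are two thresholds and four sheets.
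Christiansen \cite{steplike} studied this case as a model for cylindrical ends.
Her Theorems 1.1 and 1.3 give $\frac4\pi(b-a)r+o(r)$ resonances with $|z|\leq r^2$,
where $[a,b]$ is the convex hull of the support of $V'$. Her Theorem 1.2 shows that
the share of an individual sheet can depend on finer features of $V$. The mean over
the four sheets, however, is the Weyl term of the interval $[a,b]$. We show that
this statement about the mean persists in every dimension.

Some hypothesis is needed, because adding a piece of the ends to $X_0$ changes its
volume but not $\mcr$. Ours says that the product structure does end at $Y$.
In boundary normal coordinates on a collar $(-\delta,0]\times Y\subset X_0$, write
$g=dx^2+h_x$ and $d\vol_{h_x}=\rho\,d\vol_h$.

\medskip
\noindent{\bf Condition (J).} For each component of $Y$ there are a sign
$\sigma=\pm1$ and a bounded measurable function $f(x)\geq0$, with
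$\int_{-\epsilon}^0f>0$ for all small $\epsilon>0$, such that on a collar of that
component either
\begin{enumerate}
\item[(a)] $\sigma(\rho-1)\geq f(x)$ and $|h_x-h|+|V-V_Y|\leq Cf(x)$, or
\item[(b)] $h_x=h$ and $\sigma(V-V_Y)\geq f(x)$.
\end{enumerate}
\medskip

When $V=0$, case (a) includes the smooth metrics $h_x=h+e^{1/x}\tilde h_x$ with
$\operatorname{tr}_h\tilde h_0$ nowhere zero. It also includes every $X_0$ whose
boundary has nowhere vanishing mean curvature. Case (b) includes a step in the
potential. Nothing is assumed outside the collar, and in particular there is no
assumption on trapping.

Let $c_n$ be $(2\pi)^{-n}$ times the volume of the unit ball in $\Real^n$. Our main
result is

\begin{thm}\label{thm:weyl}
Suppose (J) holds, and fix $\epsilon>0$. Then
$$2^{-m}\,\#\{\zeta\in\mcr\cap\hat Z_m:\ |z|\leq r^2\}=c_n\vol(X_0)\,r^n+o(r^n)$$
as $r\to\infty$, uniformly for those $m$ with
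\begin{equation}\label{eq:range}
(1+\epsilon)r^2\leq\mu_m\leq r^2/\epsilon.
\end{equation}
For each $\theta>0$, only $o(2^mr^n)$ of these resonances have $|\arg z|>\theta$.
\end{thm}

The first inequality in (\ref{eq:range}) ensures that the count includes every sheet
which can be reached from the physical one without leaving $|z|\leq r^2$. A local
version is given in Section \ref{s:asym}.

For surfaces with cusps, where there are two sheets, the Weyl law for resonances is
due to M\"uller \cite{muller} and Parnovski \cite{pac}. For cylindrical ends,
Christiansen--Zworski \cite{chzw} and Parnovski \cite{parn} proved a Weyl law for
the sum of the eigenvalue counting function and the scattering phase. Much less has
been known about the resonances. There are upper bounds near the physical sheet when
the thresholds are well separated \cite{cep,edward}, and resonance-free regions when
the trapping is mild \cite{chda}. For potentials on exact cylinders there are
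asymptotics of order $r$ on a fixed sheet \cite{cyl}, and a description of the
resonances near high thresholds \cite{products}. As far as we know, Theorem
\ref{thm:weyl} is the first Weyl law for these resonances outside of separable
examples. In Euclidean scattering without symmetry, asymptotics of the maximal order
have been obtained for generic or random potentials \cite{cunn,dinhvu,sj}.

The next theorem concerns a single sheet. It is the sheet $Z_{[m]}$, which meets the
physical sheet along $(\mu_m,\mu_{m+1})$.

\begin{thm}\label{thm:sheet}
Suppose (J) holds. Then, uniformly in the range (\ref{eq:range}),
\begin{align*}
\#\{\zeta\in\mcr\cap\overline{Z_{[m]}}:\ |z|\leq r^2\}
&\geq2c_n\vol(X_0)\,r^n-o(r^n),\\
\#\{\zeta\in\mcr\cap Z_{[m]}:\ |z|\leq r^2,\ z\notin\Real\}
&\leq2c_n\vol(X_0)\,r^n+o(r^n).
\end{align*}
\end{thm}

The two counts differ only by resonances with $z$ real. When there are $o(r^n)$ of
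these, we obtain an asymptotic formula, the analogue of
\cite[Theorem 1.1]{steplike}.

Condition (J) can be dropped if we allow a perturbation. Let $W\in C^\infty(X_0)$ be
nonnegative, and positive on $(-\delta,0)\times Y$. Extend it by zero to the ends.

\begin{thm}\label{thm:ae}
Let $X$, $g$ and $V$ be arbitrary. For all $t\in\Real$ outside a set of Hausdorff
dimension zero, the conclusions of Theorems \ref{thm:weyl} and \ref{thm:sheet} hold
for $\Delta_g+V+tW$. If $W|_Y=0$, the same is true for $\Delta_{e^{2tW}g}+V$, with
the volume taken in the metric $e^{2tW}g$.
\end{thm}

Since $W$ may vanish to infinite order at $Y$, the Weyl law holds in this sense for
almost every smooth manifold with the given ends. The use of a parameter with a
small exceptional set follows \cite{scv,dinhvu}, although our argument is closer to
Wegner's \cite{wegner}.

For the inverse problem we strengthen (J). We say that $P$ has \emph{profile}
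$b\in C^\infty(Y)$ if $Y$ is connected, $V$ is smooth on $X_0$, (J) holds, and
$\sigma(\rho-1)$ in case (a), or $\sigma(V-V_Y)$ in case (b), equals
$f(x)(b(y)+o(1))$ as $x\to0$, uniformly in $y$. Then $b\geq1$. We call $b$
\emph{asymmetric} if the functions
$$b_0=b,\qquad b_{l+1}=\langle db,db_l\rangle_h\quad(l\geq0)$$
together separate the points of $Y$.

\begin{thm}\label{thm:inverse}
Let $P$ and $P'$ be operators on $X$ and $X'$ with profiles $b$ and $b'$, and let $b$
be asymmetric. Suppose that $P_Y$ and $P_{Y'}$ have the same eigenvalues, and that
these are all simple. If $\mcr=\mcr'$, then there is an isometry of $X$ onto $X'$
which carries $V$ to $V'$.
\end{thm}

Simple spectrum is generic when $\dim Y\geq2$ \cite{uhl}, and asymmetry is generic by
multijet transversality. All the hypotheses are conditions near $Y$. The topology,
metric and smooth potential in the rest of $X_0$ are unrestricted, and the resonances
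recover them. For results on the line see \cite{steplike,zwinverse}. In higher
dimensions, uniqueness from resonances has typically required symmetry, as in
\cite{dahe}. Isozaki, Kurylev and Lassas \cite{ikl} recover a manifold with
cylindrical ends from its scattering matrix.

The proofs rest on one observation. At energy $r^2$ there are only $O(r^{n-1})$
relevant channels. The resonances therefore differ from the eigenvalues of a
self-adjoint operator by the divisor of a determinant of that size. By
subharmonicity, this divisor is negligible on average as soon as the determinant is
bounded below by $e^{-o(r^n)}$ at one point of each sheet. At negative energy these
lower bounds concern the principal minors of a single reflection matrix, and we
obtain them all at once from a definiteness property. The use of definiteness at
negative energy to study resonances goes back to Lax and Phillips \cite{lp}.

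Adding a constant to $V$ does not affect any of the theorems, so we assume from now on
that $V\geq1$.

\section{Preliminaries from complex analysis}

In this section we prove three lemmas in the plane and a Liouville theorem on
$\hat Z$. Let $\Real_+=[0,\infty)$, let $\nabla^2$ be the usual Laplacian on
$\Complex$, and set
$$\ell(w)=1+\log\frac{(1+|w|)^2}{\dist(w,\Real_+)}\geq1.$$

\begin{lemma}\label{l:L1}
Let $s,L>0$. Suppose $v$ is subharmonic on $\Complex\setminus\Real_+$, with
$v\leq\alpha\ell$ and $v(-s)\geq-\alpha$. Then $\int_{|w|<L}|v|\leq C_{s,L}\,\alpha$.
\end{lemma}
\begin{proof}
Put $p=(1+\xi)/(1-\xi)$. Then $w(\xi)=-sp^2$ maps the unit disc conformally onto
$\Complex\setminus\Real_+$. We have $|p|\leq2/(1-|\xi|)$, $\Re p\geq(1-|\xi|)/2$ and
$\dist(-p^2,\Real_+)\geq(\Re p)^2$. Hence $\ell(w(\xi))$ is integrable on the disc. By
the sub-mean value inequality, $\tilde v(\xi)=v(w(\xi))$ satisfies
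$$\int|\tilde v|=2\int\max(\tilde v,0)-\int\tilde v\leq C\alpha+\pi\alpha.$$
The lemma follows, since $w'(\xi)$ is bounded where $|w(\xi)|<L$.
\end{proof}

The proof of the next lemma is a standard one, cf.\ \cite{fs}.

\begin{lemma}\label{l:sup}
Suppose $v\geq0$ is continuous and subharmonic for $|w|<1$, and
$v\leq\alpha|\Im w|^{-2}$. Then $v\leq C\alpha$ for $|w|\leq1/2$.
\end{lemma}
\begin{proof}
Let $T=\max_{|w|\leq3/4}(3/4-|w|)^8v(w)$, which we may assume is positive. Let it be
attained at $w_0$, and put $2t=3/4-|w_0|$. For $|w-w_0|<t$ we have $v\leq t^{-8}T$, so
$$(2t)^{-8}T=v(w_0)\leq\frac{(t^{-8}T)^{3/4}}{\pi t^2}\int_{|w|<1}v^{1/4}.$$
Thus $T^{1/4}\leq C\int v^{1/4}\leq C\alpha^{1/4}$.
\end{proof}

We also need a smoothed form of the half-plane argument used in
\cite[Section 2]{steplike}.

\begin{lemma}\label{l:green}
Suppose $F$ is holomorphic in the upper half of the unit disc, and extends
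continuously to $(-1,1)$ with no zeros there. If $\Phi\in C_c^\infty(\{|w|<1\})$ and
$\Phi(\bar w)=\Phi(w)$, then
$$2\pi\sum_{F(w)=0}\Phi(w)=\int_{\Im w>0}\log|F|\,\nabla^2\Phi
-\int_{-1}^1\Phi'(t)\arg F(t)\,dt.$$
\end{lemma}
\begin{proof}
Apply Green's formula to $\log|F|$ and $\Phi$ in $\Im w>\eta$. By the Cauchy--Riemann
equations, the outward normal derivative of $\log|F|$ is the horizontal derivative of
$\arg F$. Integrate that term by parts and let $\eta\to0$. The other boundary term
tends to zero because $\Phi$ is even in $\Im w$.
\end{proof}

Let $\omega_j:\hat Z\to\hat Z$ be the map which changes the sign of $k_j$, and let
$\bar\zeta=(\bar z,\bar k_1,\bar k_2,\dots)$. The compact sets
$$\hat Z(R)=\{\zeta:\ |z|\leq R,\ \Re k_j>0\text{ whenever }\mu_j>R\}$$
increase to $\hat Z$.

\begin{thm}\label{thm:liouville}
Let $H$ be holomorphic and nowhere zero on $\hat Z$, and put $v=\log|H|$. Suppose that
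$v(\bar\zeta)=v(\zeta)$ and that
\begin{enumerate}
\item[(i)] $T(R)=\max_{\hat Z(R)}|v|$ is $O(R^N)$ for some $N>0$;
\item[(ii)] there are $s\geq1$ and $C$ such that $|v|\leq C$ at the point of $Z_E$ over
$-\kappa^2$, whenever $m$ is large, $E\subset[m]$ and $\kappa^2\geq s\mu_m$.
\end{enumerate}
Then $H$ is constant.
\end{thm}
\begin{proof}
Let $\Omega=\{|w|<4s\}\setminus\Real_+$, $I=[-3s,-2s]$ and
$\Omega_\eta=\{|w|\leq2,\ \dist(w,\Real_+)\geq\eta\}$. For each $\eta>0$ there is a
$C_\eta$ such that
\begin{equation}\label{eq:prop}
\sup_{\Omega_\eta}|u|\leq\eta\sup_\Omega|u|+C_\eta\sup_I|u|
\end{equation}
for all bounded harmonic $u$ on $\Omega$ with $u(\bar w)=u(w)$. Otherwise a normal
families argument would give a nonzero even harmonic function vanishing on $I$. This
is impossible, since its normal derivative would vanish on $I$ too.

For $|z|<2R$, let $v^*(z)$ be the maximum of $|v|$ over the points of $\hat Z(2R)$
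above $z$. This function is continuous and subharmonic, so
$T(R)\leq(\pi R^2)^{-1}\int_{|z|<2R}v^*$. Outside $R\,\Omega_\eta$, on a set of area
$O(\eta R^2)$, we use $v^*\leq T(2R)$. On $R\,\Omega_\eta$ we apply (\ref{eq:prop}) and
(ii) on each sheet, with $z=Rw$. For large $R$ this gives
$$T(R)\leq C\eta\,T(4sR)+C'_\eta,$$
with $C$ independent of $\eta$. Choose $\eta$ so that $C\eta(4s)^N\leq1/2$ and
iterate. By (i), $T$ is bounded, and hence so is $H$.

Now $(H-H\circ\omega_j)/k_j$ is holomorphic on $\hat Z$, and it is $O(R^{-1/2})$ where
$|z|=R$. The maximum principle on $\hat Z(R)$ shows that it vanishes identically. Thus
$H$ is a bounded entire function of $z$.
\end{proof}

\section{Elementary scattering theory of $\Delta_g+V$}\label{s:est}

Let $\Pi_j$ be the spectral projection of $P_Y$ for $\mu_j$, and let
$\Pi_E=\sum_{j\in E}\Pi_j$. Set $K(\zeta)=\sum_jk_j\Pi_j$, and let $\gamma$ denote
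restriction from $X_0$ to $Y$. Define $A(\zeta):H^1(X_0)\to H^1(X_0)^*$ by
$$\langle A(\zeta)u,w\rangle=\int_{X_0}\big(\langle du,d\bar w\rangle_g
+(V-z)u\bar w\big)\,d\vol_g+\langle K(\zeta)\gamma u,\gamma w\rangle.$$
This operator is coercive at the point $z=0$ of the physical sheet, and elsewhere it
differs from its value there by a compact operator. So $A$ is a holomorphic Fredholm
family with a meromorphic inverse.

On the physical sheet, $A(\zeta)^{-1}$ is the compression of $(P-z)^{-1}$ to $X_0$.
Conversely, the resolvent is obtained from $A(\zeta)^{-1}$ by extending to the ends
with $e^{-xK(\zeta)}$ in both variables and adding the Dirichlet resolvent of the
ends. These ingredients are holomorphic on $\hat Z$. Thus the resonances are the poles
of $A^{-1}$.

We let $\mult(\zeta)$ be the Gohberg--Sigal multiplicity \cite{gs}, that is,
$\frac1{2\pi i}\operatorname{tr}\oint A^{-1}dA$ taken on a small circle about $\zeta$
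in $\hat Z$. It equals the rank of the block Hankel matrix of the singular Laurent
coefficients of $A^{-1}$, or equivalently of the resolvent. Away from the thresholds
this is the usual rank of the residue, because the coefficients of the resolvent at
$z_0$ satisfy $R_{l+1}=(P-z_0)R_l=R_l(P-z_0)$; see \cite[Section 3]{cep}.

Given $m$, we write
$$\lambda=\mu_{m+1}^{1/2},\qquad Q=\Pi_{[m]},\qquad M=\operatorname{rank}Q.$$
The Weyl law on $Y$ gives $m\leq M\leq C\lambda^{n-1}$ and $\mu_{m+1}/\mu_m\to1$.
Constants below are independent of $m$ and $E$.

Our reference operator is modelled on the pseudo-Laplacian for cusps \cite{cdv}. It
acts on the functions $u\in L^2(X)$ with $Qu(x,\cdot)=0$ for $x>0$. Consider those
which are in $H^1$ on $X_0$ and on the ends, and whose two traces on $Y$ agree after
applying $I-Q$. Let $P_m$ be the self-adjoint operator defined by the form
$\int(|du|^2+V|u|^2)$ on this domain.

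The ends contribute at least $\lambda^2$ times their share of $\|u\|^2$ to the form.
By the min-max principle, the spectrum of $P_m$ below $\lambda^2$ is discrete, and its
counting function lies between those of the Dirichlet and Neumann problems on $X_0$.
Let $n_\tau=\dim\ker(P_m-\tau)$. The classical Weyl law gives, for
$\Phi\in C_c(\Complex\setminus[1,\infty))$,
\begin{equation}\label{eq:weylPm}
\lim_{m\to\infty}\lambda^{-n}\sum_\tau n_\tau\Phi(\tau/\lambda^2)
=\mathcal W(\Phi):=c_n\vol(X_0)\int_0^1\Phi(t)\,d(t^{n/2}).
\end{equation}

On $\hat Z_m$ we have $A(\zeta)=A_m(z)+\gamma^*K(\zeta)Q\gamma$, where $A_m$ depends
only on $z$. Solving the equation on the ends shows that $A_m(z)^{-1}$ is the
compression of $(P_m-z)^{-1}$ to $X_0$. An eigenfunction of $P_m$ with eigenvalue
$\tau<\lambda^2$ is determined by its restriction to $X_0$. Hence $A_m^{-1}$ has a
simple pole at $\tau$ with residue of rank $n_\tau$, and $A_m$ has multiplicity
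$n_\tau$ there.

On $\ran Q$ define
$$\mcn(z)=Q\gamma A_m(z)^{-1}\gamma^*Q,\qquad
d(\zeta)=\det\big(I+K(\zeta)\mcn(z)\big),$$
and write $d_E(z)$ for the restriction of $d$ to $Z_E$. The matrix $\mcn$ is
holomorphic off $\Real_+$. It satisfies $\mcn(\bar z)=\mcn(z)^*$, it has
$\Im\mcn(z)\geq0$ for $\Im z>0$, and $\mcn(z)\geq0$ for $z<0$. In particular
$d(\bar\zeta)=\overline{d(\zeta)}$. Since $A=A_m(I+A_m^{-1}\gamma^*KQ\gamma)$ and
multiplicities add under products,
\begin{equation}\label{eq:mult}
\mult(\zeta)=\ord_\zeta d+e(\zeta)\,n_z,\qquad\zeta\in\hat Z_m.
\end{equation}
Here $\ord$ is the order of vanishing, negative at a pole, and $e(\zeta)\in\{1,2\}$ is
the ramification index.

\begin{lemma}\label{l:upper}
For $w\notin\Real_+$ and $E\subset[m]$, both $\log|d_E(\lambda^2w)|$ and
$\log|\det(\lambda\mcn(\lambda^2w)+i)|$ are at most $CM\ell(w)$.
\end{lemma}
\begin{proof}
The trace inequality $\lambda\|\gamma u\|^2\leq C(\|du\|^2+\lambda^2\|u\|^2)$ gives
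$\|\gamma(P_m+\lambda^2)^{-1/2}\|^2\leq C/\lambda$. By the spectral theorem,
$$\lambda\|\mcn(\lambda^2w)\|\leq C\sup_{t\geq0}\frac{t+1}{|t-w|}
\leq\frac{C(1+|w|)}{\dist(w,\Real_+)}.$$
Also $\|KQ\|\leq\lambda(1+|w|)^{1/2}$. We bound each determinant by the $M$th power of
the norm of its matrix.
\end{proof}

For the rest of this section we work at the point $z=-\kappa^2$, $\kappa>0$, of the
physical sheet. There $K=(P_Y+\kappa^2)^{1/2}$, and the form
$a(u,w)=\langle Au,w\rangle$ is positive. Define the reflection matrix
$$B=B(\kappa)=I-2K^{1/2}GK^{1/2},\qquad G=\gamma A^{-1}\gamma^*,$$
and let $B_E$ be its compression to $\ran\Pi_E$. Passing to $Z_E$ replaces $A$ by
$A-2\gamma^*K\Pi_E\gamma$. Therefore
\begin{equation}\label{eq:minor}
d_E(-\kappa^2)=d_\emptyset(-\kappa^2)\det B_E(\kappa),\qquad
d_\emptyset(-\kappa^2)\geq1.
\end{equation}
This is a form of the relation between resonances and minors of the scattering matrix
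in \cite[Proposition 3.3]{cep}.

We next compare $B$ with its Born approximation. Let $\chi(x)$ be smooth, supported in
$(-\delta,0]$, and equal to $1$ on $[-\delta/2,0]$. For $\varphi\in\ran Q$ put
$$u_0=e^{xK}(2K)^{-1/2}\varphi,\qquad v=\chi u_0.$$
Let $a_0$ be the form defined like $a$, but on $(-\infty,0]\times Y$ with the metric
$dx^2+h$ and the potential $V_Y$. On the collar, $q=a-a_0$ is given by
\begin{multline}\label{eq:q}
q(v,w)=\int\Big[(\rho-1)(\partial_xv\,\partial_x\bar w+\kappa^2v\bar w)\\
+(\rho h_x^{-1}-h^{-1})(d_yv,d_y\bar w)+(\rho V-V_Y)v\bar w\Big]\,dx\,d\vol_h.
\end{multline}

\begin{lemma}\label{l:born}
If $\kappa^2\geq\mu_m$, then
\begin{multline*}
|\langle B\varphi,\varphi\rangle-q(v,v)|\leq
C\int\Big[|h_x-h|^2(|dv|^2+\kappa^2|v|^2)+\kappa^{-2}|V-V_Y|^2|v|^2\Big]\\
+C_\delta e^{-\delta\kappa}\|\varphi\|^2,
\end{multline*}
with $C$ independent of $\delta$.
\end{lemma}
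\begin{proof}
Let $\psi=(2K)^{1/2}\varphi$ and $u=A^{-1}\gamma^*\psi$, so that
$a(u,w)=\langle\psi,\gamma w\rangle$. Then
$\langle B\varphi,\varphi\rangle=\|\varphi\|^2-a(u,u)$ and $a(u,v)=\|\varphi\|^2$.
Also $a_0(u_0,w)=\langle\psi,\gamma w\rangle$, and taking $w=\chi^2u_0$ gives
$a_0(v,v)=\|\varphi\|^2+\|\chi'u_0\|^2$. Together these yield
$$\langle B\varphi,\varphi\rangle=q(v,v)+\|\chi'u_0\|^2-a(u-v,u-v).$$
To estimate the last term, integrate by parts to obtain
$$a(u-v,w)=-q(v,w)+\int(2\chi'\partial_xu_0+\chi''u_0)\bar w\,dx\,d\vol_h.$$
Take $w=u-v$, and use the Cauchy--Schwarz inequality with
$a(w,w)\geq\|dw\|^2+\kappa^2\|w\|^2$. Since $\kappa\leq k_j\leq\sqrt2\kappa$ for
$j\leq m$, the terms containing derivatives of $\chi$ contribute
$O(e^{-\delta\kappa})\|\varphi\|^2$.
\end{proof}

\begin{prop}\label{p:definite}
Suppose (J) holds. There is an $s\geq1$ with the following property. For every
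$\epsilon>0$ there is a $c_\epsilon>0$ such that all singular values of $B_E(\kappa)$
are at least $c_\epsilon e^{-\epsilon\kappa}$, whenever $m$ is large, $E\subset[m]$
and $\kappa^2\geq s\mu_m$.
\end{prop}
\begin{proof}
Restriction to a component of $Y$ commutes with each $\Pi_j$. Suppose first that
$\varphi$ is supported in one component. Put $\hat f(k)=\int f\chi^2e^{2kx}dx$. Then
\begin{equation}\label{eq:fhat}
\int f|v|^2=\sum_{j\leq m}\frac{\hat f(k_j)}{2k_j}\|\Pi_j\varphi\|^2,\qquad
\hat f(k)\geq c_\epsilon e^{-\epsilon k}\quad\text{for all }\epsilon>0.
\end{equation}
So the exponentially small error in Lemma \ref{l:born} is negligible compared with
$\int f|v|^2$.

In case (a), (\ref{eq:q}) gives
$$\sigma q(v,v)\geq\int f(x)\big[|\partial_xv|^2+\kappa^2|v|^2-C|d_yv|^2-C|v|^2\big].$$
For each $x$ we have $\int_Y|d_yv|^2\leq\mu_m\int_Y|v|^2$. Hence the negative terms are
absorbed if $s$ is large. Moreover $f\leq|\rho-1|\leq C\delta$, so
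$|h_x-h|^2+|V-V_Y|^2\leq C\delta f$. The integral in Lemma \ref{l:born} is therefore
absorbed once $\delta$ is fixed small enough. In case (b),
$\sigma q(v,v)=\int|V-V_Y||v|^2$, and the integral in Lemma \ref{l:born} is smaller by
a factor $O(\kappa^{-2})$. Thus in both cases
\begin{equation}\label{eq:lower}
\sigma\langle B\varphi,\varphi\rangle\geq c\sum_{j\leq m}\beta_j\|\Pi_j\varphi\|^2,
\qquad\beta_j=\begin{cases}\kappa\hat f(k_j)&\text{in case (a),}\\
\kappa^{-1}\hat f(k_j)&\text{in case (b).}\end{cases}
\end{equation}

Both $q(v,v)$ and the error in Lemma \ref{l:born} are sums over the components of $Y$.
So the same argument gives
$\pm\langle B\varphi_\pm,\varphi_\pm\rangle\geq
c_\epsilon e^{-\epsilon\kappa}\|\varphi_\pm\|^2$ for $\varphi_\pm\in\ran Q$ supported
in the union of the components with $\sigma=\pm1$. Any $\varphi\in\ran\Pi_E$ is a sum
$\varphi_++\varphi_-$ of this kind with $\varphi_\pm\in\ran\Pi_E$. As $B$ is
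self-adjoint,
$$\Re\langle B_E\varphi,\varphi_+-\varphi_-\rangle
=\langle B\varphi_+,\varphi_+\rangle-\langle B\varphi_-,\varphi_-\rangle
\geq c_\epsilon e^{-\epsilon\kappa}\|\varphi\|^2.$$
Since $\|\varphi_+-\varphi_-\|=\|\varphi\|$, this proves the proposition.
\end{proof}

\section{Asymptotics for the number of resonances}\label{s:asym}

We first reduce the counting theorems to lower bounds for the minors of $B$. Write
$\log^-t=\max(-\log t,0)$. For a fixed $s>0$, set
$$\alpha_E=\lambda^{n-1}+\log^-|\det B_E(\sqrt s\,\lambda)|,\qquad E\subset[m].$$
Lemmas \ref{l:L1} and \ref{l:upper} and (\ref{eq:minor}) give, for each $L$,
\begin{equation}\label{eq:L1}
\int_{|w|<L}\big|\log|d_E(\lambda^2w)|\big|\leq C\alpha_E.
\end{equation}
Neither of the next two propositions assumes (J).

\begin{prop}\label{p:mean}
If $2^{-m}\sum_{E\subset[m]}\alpha_E=o(\lambda^n)$ as $m\to\infty$, then the
conclusions of Theorem \ref{thm:weyl} hold.
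\end{prop}
\begin{proof}
The product $\prod_{E\subset[m]}d_E(z)$ is the product of $d$ over a fibre of
$\hat Z_m$. It is therefore meromorphic on $\Complex\setminus[\lambda^2,\infty)$, and
its order at $z$ is the sum of the orders of $d$ at the points above $z$. The
ramification indices of these points add up to $2^m$. By (\ref{eq:mult}), for
$\Phi\in C_c^\infty(\Complex\setminus[1,\infty))$,
\begin{multline*}
2^{-m}\sum_{\zeta\in\mcr\cap\hat Z_m}\Phi(z/\lambda^2)
-\sum_\tau n_\tau\Phi(\tau/\lambda^2)\\
=\frac{2^{-m}}{2\pi}\sum_{E\subset[m]}\int\log|d_E(\lambda^2w)|\,\nabla^2\Phi(w).
\end{multline*}
The right side is $o(\lambda^n)$ by (\ref{eq:L1}). With (\ref{eq:weylPm}) we obtain
\begin{equation}\label{eq:vague}
\lim_{m\to\infty}2^{-m}\lambda^{-n}\sum_{\zeta\in\mcr\cap\hat Z_m}\Phi(z/\lambda^2)
=\mathcal W(\Phi).
\end{equation}
These are positive measures, and the limit is carried by $[0,1)$ and has no atoms.
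Hence the masses of the discs $|w|\leq t$ converge, uniformly for $t$ in compact
subsets of $(0,1)$. The masses of their intersections with $|\arg w|>\theta$ tend to
zero. Under (\ref{eq:range}), $t=r^2/\lambda^2$ stays in such a compact subset.
\end{proof}

\begin{prop}\label{p:sheet}
If $\alpha_{[m]}=o(\lambda^n)$ as $m\to\infty$, then the conclusions of Theorem
\ref{thm:sheet} hold.
\end{prop}
\begin{proof}
We work with $z=\lambda^2w$, where $|w|<1$ and $\Im w\geq0$. Let $K$ denote the
physical branch, restricted to $\ran Q$. Then $d_{[m]}=\det(I-K\mcn)$ and
$\Re(iK)\geq0$. Define
$$U=(\lambda\mcn-i)(\lambda\mcn+i)^{-1},\qquad
\Theta=(\lambda+iK)^{-1}(\lambda-iK),\qquad D=\det(\lambda\mcn+i).$$
Both $U$ and $\Theta$ are contractions. Being meromorphic and bounded, $U$ is
holomorphic up to the real axis, where it is unitary. Multiplying out, we find
\begin{equation}\label{eq:cayley}
(\lambda+iK)(U-\Theta)(\lambda\mcn+i)=-2i\lambda(I-K\mcn).
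\end{equation}

Put $F_\vartheta=\det(U-\vartheta\Theta)$ for $0<\vartheta\leq1$. Since $|D|\geq1$ at
$w=-1$, Lemmas \ref{l:L1} and \ref{l:upper} show that $\log|D|$ has $L^1$ norm $O(M)$
on the half-disc. Also $\lambda\leq|\lambda+ik_j|\leq3\lambda$. So (\ref{eq:cayley})
and (\ref{eq:L1}) show that $\log|F_1|$ has $L^1$ norm $o(\lambda^n)$ there.

We now find the argument of $F_\vartheta$ on the real axis. Let $p_\tau$ be the order
of the pole of $D$ at a real point $\tau$, so that $0\leq p_\tau\leq n_\tau$. The
eigenvalues of $\lambda\mcn+i$ lie in the upper half-plane, so $D$ has a continuous
argument with values in $[0,\pi M]$. This argument increases by $\pi p_\tau$ as we pass
just above $\tau$ from left to right. On the real axis $\det U=\bar D/D$. Therefore a
continuous argument of $\det U$ increases along any real interval by
$2\pi\sum p_\tau+O(M)$, the sum being over that interval. For $\vartheta<1$ the same is
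true of $F_\vartheta=\det U\det(I-\vartheta U^{-1}\Theta)$, because the eigenvalues of
$I-\vartheta U^{-1}\Theta$ have positive real part.

Let $\Phi\geq0$ be as in Lemma \ref{l:green}. That lemma gives, uniformly in
$\vartheta<1$,
\begin{equation}\label{eq:Fzeros}
\sum_{F_\vartheta(w)=0,\ \Im w>0}\Phi(w)=\sum_\tau p_\tau\Phi(\tau/\lambda^2)
+\frac1{2\pi}\int_{\Im w>0}\log|F_\vartheta|\,\nabla^2\Phi+O(M).
\end{equation}
Fix $m$ and let $\vartheta\to1$. The $F_\vartheta$ are holomorphic on $\hat Z$ near
each point of the closed upper half of $Z_{[m]}$ with $|w|<1$, and they converge
uniformly there to $F_1$. Thus $\log|F_\vartheta|\to\log|F_1|$ locally in $L^1$, and
Hurwitz's theorem applies also at the boundary points. We obtain
\begin{align*}
\sum_{F_1(w)=0,\ \Im w>0}\Phi(w)&\leq\sum_\tau p_\tau\Phi(\tau/\lambda^2)+o(\lambda^n),\\
\sum_{F_1(w)=0,\ \Im w\geq0}\Phi(w)&\geq\sum_\tau p_\tau\Phi(\tau/\lambda^2)-o(\lambda^n),
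\end{align*}
where orders are measured on $\hat Z$.

By (\ref{eq:mult}) and (\ref{eq:cayley}),
$\mult(\zeta)=\ord_\zeta F_1+e(\zeta)(n_z-p_z)$. Hence the sum of $\Phi(z/\lambda^2)$
over the resonances in the open upper half of $Z_{[m]}$ is at most
$\sum n_\tau\Phi(\tau/\lambda^2)+o(\lambda^n)$. The sum over its closure is at least
$\sum n_\tau\Phi(\tau/\lambda^2)-o(\lambda^n)$. Conjugation gives the same bounds for
the lower half.

It remains to use (\ref{eq:weylPm}) and to approximate the characteristic function of
$|w|\leq r^2/\lambda^2$ from above and from below. For the lower bound we take $\Phi$
supported in $\Re w>0$. For large $m$ the closures of the two halves are disjoint over
this support, so that no resonance is counted twice.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:weyl} and \ref{thm:sheet}]
Take $s$ as in Proposition \ref{p:definite}. For every $\epsilon>0$ we have
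$\log^-|\det B_E|\leq M(\epsilon\sqrt s\,\lambda+C_\epsilon)$. Hence
\begin{equation}\label{eq:uniform}
\max_{E\subset[m]}\alpha_E=o(\lambda^n),
\end{equation}
and Propositions \ref{p:mean} and \ref{p:sheet} apply.
\end{proof}

Because (\ref{eq:uniform}) holds on every sheet, the result can be localized. Let
$\Omega$ be a disc disjoint from $[1,\infty)$, and let $\mathcal U$ be any connected
component of the part of $\hat Z_m$ above $\lambda^2\Omega$. Then (\ref{eq:vague})
holds for $\Phi\in C_c^\infty(\Omega)$, with $\hat Z_m$ and $2^m$ replaced by
$\mathcal U$ and its degree. The proof is the same, with the product of $d$ taken over
the fibres of $\mathcal U$. In particular this applies to the components which meet
the physical sheet.

We turn to Theorem \ref{thm:ae}. It is enough to consider $t$ in a compact interval
$I$, and we may assume that the potential is at least $1$ for all $t\in I$. The
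operators $P_Y$ and $K$ do not depend on $t$. We take $s=1$, so that $\kappa=\lambda$.

\begin{lemma}\label{l:monotone}
For either family in Theorem \ref{thm:ae} there are numbers $\eta_m=e^{-o(\lambda)}$
such that $Q(\partial_tB)Q\geq\eta_mQ$ for all $t\in I$ and all large $m$.
\end{lemma}
\begin{proof}
Let $\varphi\in\ran Q$ have norm one, and let $u=A^{-1}\gamma^*(2K)^{1/2}\varphi$. For
the conformal family, the integrand in $a(u,u)$ is
$e^{(n-2)tW}|du|_g^2+e^{ntW}(V+\kappa^2)|u|^2$. So for both families
\begin{equation}\label{eq:deriv}
\langle(\partial_tB)\varphi,\varphi\rangle=(\partial_ta)(u,u)\geq c\int_{X_0}W|u|^2.
\end{equation}

Extend $u$ to the ends by
$$u=e^{xK}(2K)^{-1/2}\varphi+e^{-xK}\big(\gamma u-(2K)^{-1/2}\varphi\big).$$
The Cauchy data match on $Y$, so $(P+\kappa^2)u=0$ on $X$. From
$a(u,u)\leq\sqrt2\,\|K^{1/2}\gamma u\|$ we get $a(u,u)\leq2$. For a small fixed
$\epsilon>0$ and large $m$, it follows that
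\begin{equation}\label{eq:slabs}
\|u\|_{L^2(X_0\cup\{0\leq x<6\epsilon\})}\leq Ce^{9\epsilon\lambda},\qquad
\|u\|_{L^2(0<x<\epsilon)}\geq c/\lambda.
\end{equation}
For the second bound we use, in each mode, the inequality
$\int_0^{1/k}|\xi e^{kx}+\xi'e^{-kx}|^2dx\geq c|\xi|^2/k$.

The function $\tilde u=e^{i\kappa x'}u$ solves $(P-\partial_{x'}^2)\tilde u=0$ on
$X\times\Real_{x'}$. In local coordinates this is a real elliptic equation in
divergence form, with Lipschitz principal coefficients and a bounded zeroth order term.
The bounds are independent of $\kappa$ and $t$. For such equations the three-spheres
inequality \cite{arrv} states that, for concentric coordinate balls,
$$\|\tilde u\|_{L^2(\mathbb B_{4\epsilon})}\leq
C\|\tilde u\|_{L^2(\mathbb B_\epsilon)}^\theta
\|\tilde u\|_{L^2(\mathbb B_{8\epsilon})}^{1-\theta},$$
where $C$ and $\theta\in(0,1)$ are independent of small $\epsilon$.

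We center the balls at points with $x=-2\epsilon$ and $x'=0$. Finitely many of the
balls $\mathbb B_{4\epsilon}$ cover $\{0<x<\epsilon,\ |x'|<\epsilon\}$. With
(\ref{eq:slabs}) this gives
$$\|u\|_{L^2(-3\epsilon<x<-\epsilon)}\geq
c_\epsilon\lambda^{-1/\theta}e^{-9\epsilon\lambda/\theta}.$$
On this set $W$ has a positive lower bound. As $\epsilon$ is arbitrary, the lemma
follows from (\ref{eq:deriv}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ae}]
By Lemma \ref{l:monotone} and the min-max principle, the $i$th eigenvalue of $B_E$
increases in $t$ with slope at least $\eta_m$. Let $t_{E,i}\in I$ minimize its absolute
value. Then that absolute value is at least $\eta_m|t-t_{E,i}|$ on $I$. Consequently
$$\alpha_{[m]}+2^{-m}\sum_{E\subset[m]}\alpha_E\leq o(\lambda^n)
+2M\int\log^-|t-t'|\,d\nu_m(t')$$
for a probability measure $\nu_m$ on $I$ which does not depend on $t$. Let $I_m$ be the
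set of $t\in I$ for which the last integral exceeds $\lambda^{1/2}$. Propositions
\ref{p:mean} and \ref{p:sheet} apply to every $t$ outside the Borel set $\limsup I_m$.

Suppose this set had positive Hausdorff dimension. By Frostman's lemma it would carry
a probability measure $\nu$ with $\sup_{t'}\int|t-t'|^{-c}d\nu(t)<\infty$ for some
$c>0$. Jensen's inequality then gives
$$e^{c\lambda^{1/2}}\nu(I_m)\leq\iint e^{c\log^-|t-t'|}\,d\nu_m(t')\,d\nu(t)\leq C.$$
Since $m\leq C\lambda^{n-1}$, we get $\sum_m\nu(I_m)<\infty$. Thus
$\nu(\limsup I_m)=0$, a contradiction.
\end{proof}

\section{Inverse results}\label{s:inverse}

We now prove Theorem \ref{thm:inverse}, and assume its hypotheses throughout. Primes
denote the objects associated with $P'$. We show first that the resonances determine
the principal minors of $B$. In \cite{steplike} the corresponding step uses
Weierstrass factorization, which we replace by Theorem \ref{thm:liouville}. The minors
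determine $B$ up to the signs of the channels, and the profile determines the signs.

Let $\phi_j$ be real normalized eigenfunctions of $P_Y$, and put
$B_{jl}=\langle B\phi_j,\phi_l\rangle$. These entries are real, symmetric in $j$ and
$l$, and real analytic in $\kappa>0$.

\begin{lemma}\label{l:profile}
For large $m$, $\kappa^2\geq s\mu_m$ and $\varphi\in\ran Q$,
\begin{equation}\label{eq:twosided}
c\sum_j\beta_j\|\Pi_j\varphi\|^2\leq\sigma\langle B\varphi,\varphi\rangle
\leq C\sum_j\beta_j\|\Pi_j\varphi\|^2.
\end{equation}
Moreover, there is a function $\beta(\kappa)=e^{o(\kappa)}$ such that, for fixed $j$
and $l$,
\begin{equation}\label{eq:limit}
\lim_{\kappa\to\infty}B_{jl}(\kappa)/\beta(\kappa)=\sigma\langle b\phi_j,\phi_l\rangle.
\end{equation}
\end{lemma}
\begin{proof}
The lower bound is (\ref{eq:lower}). Since $P$ has a profile, we have
$|h_x-h|+|V-V_Y|\leq Cf$ in both cases. Also
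$\int f|dv|^2\leq C\kappa^2\int f|v|^2+Ce^{-\delta\kappa}\|\varphi\|^2$. The upper bound
then follows from (\ref{eq:q}), Lemma \ref{l:born} and (\ref{eq:fhat}).

Now fix $\varphi$. Since $k_j=\kappa+O(\kappa^{-1})$, both $u_0$ and
$\kappa^{-1}\partial_xu_0$ equal $(2\kappa)^{-1/2}e^{\kappa x}(\varphi+O(\kappa^{-1}))$,
with errors in $C^1(Y)$ which are uniform on the collar. By (\ref{eq:fhat}), the
probability measures $f\chi^2e^{2\kappa x}dx/\hat f(\kappa)$ concentrate at $x=0$. Hence
$$q(v,v)=\sigma\beta(\kappa)\Big(\int_Yb|\varphi|^2+o(1)\Big),$$
where $\beta=\kappa\hat f(\kappa)$ in case (a) and $\beta=\hat f(\kappa)/2\kappa$ in
case (b). The error in Lemma \ref{l:born} is $o(\beta)$; in case (a) this uses
$f(x)\to0$ as $x\to0$. Polarization gives (\ref{eq:limit}).
\end{proof}

\begin{lemma}\label{l:minors}
For every finite set $E$ and every $\kappa>0$, $\det B_E(\kappa)=\det B'_E(\kappa)$.
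\end{lemma}
\begin{proof}
The function $S_j(\zeta)=\det\big(A(\zeta)^{-1}A(\omega_j\zeta)\big)$ is meromorphic on
$\hat Z$. For $m\geq j$ it equals $d(\omega_j\zeta)/d(\zeta)$ on $\hat Z_m$. By
(\ref{eq:mult}), its order at $\zeta$ is $\mult(\omega_j\zeta)-\mult(\zeta)$. Hence
$H_j=S_j/S'_j$ is holomorphic and nowhere zero on $\hat Z$. It also satisfies
$H_j(\bar\zeta)=\overline{H_j(\zeta)}$. Near a point where $k_j=0$ we may use $k_j$ as a
coordinate, and we find that $S_j=(-1)^{\ord d}=(-1)^{\mult}$ at that point. So $H_j=1$
there.

We check that $\log|H_j|$ has polynomial growth. By (\ref{eq:L1}) and
(\ref{eq:uniform}), applied to both operators, its $L^1$ norm over $|w|<2$ is
$O(\lambda^n)$ on each sheet of $\hat Z_m$, where $z=\lambda^2w$. Being harmonic, it is
then $O(\lambda^n|\Im w|^{-2})$ for $|w|<1$. Apply Lemma \ref{l:sup} to the maximum of
$|\log|H_j||$ over the fibres of $\hat Z_m$. This gives
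\begin{equation}\label{eq:poly}
\max_{\hat Z(R)}\big|\log|H_j|\big|=O(R^{n/2}).
\end{equation}

Next let $j\leq m$, $E\subset[m]\setminus\{j\}$ and $\kappa^2\geq s\mu_m$. By
(\ref{eq:minor}), at the point of $Z_E$ over $-\kappa^2$ the value of $S_j$ is a Schur
complement:
$$\sigma S_j=\frac{\det(\sigma B_{E\cup\{j\}})}{\det(\sigma B_E)}
=\min\{\sigma\langle B\varphi,\varphi\rangle:\ \varphi\in\phi_j+\ran\Pi_E\}.$$
By (\ref{eq:twosided}) this lies between $c\beta_j$ and $C\beta_j$, whatever $E$ is. On
$Z_{E\cup\{j\}}$ the function $S_j$ takes the reciprocal value. Thus for $l\neq j$ and
$m\geq l$, the quotient $|S_j/S_j\circ\omega_l|$ is bounded above and below at all these
points. The same holds for $P'$.

We may therefore apply Theorem \ref{thm:liouville} to $H_j/H_j\circ\omega_l$. It is
constant, and it equals $1$ where $k_l=0$. So $H_j$ is invariant under every $\omega_l$
with $l\neq j$, which means that it is an entire function of $k_j$. By (\ref{eq:poly}),
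$H_j=e^{p(k_j)}$ for a polynomial $p$ with $p(0)=0$, and the symmetry under conjugation
shows that $p$ is real. On the negative axis of the physical sheet,
$H_j=B_{jj}/B'_{jj}=e^{o(\kappa)}$ by (\ref{eq:limit}). Hence $p=0$ and $S_j=S'_j$.

Finally, $\det B_E=d_E/d_\emptyset$ is a product of the functions $S_j$, $j\in E$,
evaluated on successive sheets.
\end{proof}

The next step uses a known fact about symmetric matrices \cite{es}. We include the
short argument.

\begin{lemma}\label{l:signs}
There is a unitary $T:L^2(Y)\to L^2(Y')$ with $T\phi_j=\pm\phi'_j$ for all $j$, such
that $TB(\kappa)=B'(\kappa)T$ for all $\kappa>0$.
\end{lemma}
\begin{proof}
The minors of size one and two give $B'_{jj}=B_{jj}$ and $B'_{jl}=\epsilon_{jl}B_{jl}$
with $\epsilon_{jl}=\pm1$. By analyticity the signs can be taken independent of
$\kappa$. Form a graph by joining $j\neq l$ when $B_{jl}\not\equiv0$.

Let $E$ be the vertex set of a chordless cycle. Then $\det B_E$ is $\pm2$ times the
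product of the entries along the cycle, plus a polynomial in the diagonal entries and
the $B_{jl}^2$. So the product of the $\epsilon_{jl}$ around this cycle is $1$.
Splitting along chords, we see that the same is true for every cycle. Hence there are
signs $\epsilon_j$ with $\epsilon_{jl}=\epsilon_j\epsilon_l$ on all edges. We set
$T\phi_j=\epsilon_j\phi'_j$.
\end{proof}

\begin{lemma}\label{l:isometry}
There is an isometry $\Psi:Y'\to Y$ such that $T=\pm\Psi^*$.
\end{lemma}
\begin{proof}
We have $TP_Y=P_{Y'}T$, so $T$ maps $C^\infty(Y)$ onto $C^\infty(Y')$. We identify
functions with multiplication operators. Since $B_{11}=B'_{11}$, (\ref{eq:limit}) shows
that $\sigma=\sigma'$ and that $\beta'/\beta$ has a limit $c>0$. Then (\ref{eq:limit})
and Lemma \ref{l:signs} give $TbT^{-1}=cb'$. For smooth functions $u$ and $w$,
\begin{equation}\label{eq:comm}
[[P_Y,u],w]=-2\langle du,dw\rangle_h,
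\end{equation}
and likewise on $Y'$. By induction, each $Tb_lT^{-1}$ is multiplication by a smooth
function.

As $b$ is asymmetric, the Stone--Weierstrass theorem shows that $u\mapsto TuT^{-1}$ is a
unital homomorphism from $C(Y)$ to $C(Y')$. Thus $TuT^{-1}=u\circ\Psi$ for a continuous
map $\Psi:Y'\to Y$. In particular
$$T(u\phi_1)=\pm(u\circ\Psi)\phi'_1.$$
The ground states $\phi_1$ and $\phi'_1$ have no zeros, so $u\mapsto u\circ\Psi$ is a
bijection of $C^\infty(Y)$ onto $C^\infty(Y')$. Hence $\Psi$ is a diffeomorphism, and by
(\ref{eq:comm}) it is an isometry. The last display also shows that $T$ is $\Psi^*$
followed by multiplication by a real continuous function. Since $T$ is unitary and $Y'$
is connected, that function is the constant $1$ or $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
Identify $Y'$ with $Y$ by means of $\Psi$. By Lemmas \ref{l:signs} and
\ref{l:isometry}, $V_Y=V_{Y'}$ and $G(\kappa)=G'(\kappa)$ for all $\kappa>0$. We have
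$G=(\Lambda(-\kappa^2)+K)^{-1}$, where $\Lambda(z)$ is the Dirichlet-to-Neumann map of
$\Delta_g+V-z$ on $X_0$. Hence $\Lambda=\Lambda'$ as meromorphic functions of $z$. Their
poles and residues give the boundary spectral data, that is, the Dirichlet eigenvalues
and the normal derivatives on $Y$ of an orthonormal basis of eigenfunctions
\cite{kklm}.

The boundary spectral data of a Schr\"odinger operator with smooth real potential on a
compact connected manifold determine the manifold and the potential, up to an isometry
fixing the boundary \cite{bk,kkl}. This gives an isometry of $X_0$ onto $X'_0$ which
carries $V$ to $V'$. We extend it to the ends by the identity.
\end{proof}

\end{document}
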